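\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand\step[2]{\medskip\noindent{\bf Step #1:} {\it #2}\par\smallskip}
\newcommand{\new}[1]{{\bf #1}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\eps{\epsilon}
\newcommand\INT{\operatorname{int}}
\newcommand\diam{\operatorname{diam}}
\newcommand\mult{\operatorname{mult}}
\newcommand\Per{\operatorname{Per}}
\newcommand\htop{h_{\operatorname{top}}}
\newcommand\hb{h_\partial}
\newcommand\hS{\hat\Sigma}
\newcommand\cU{{\mathcal U}}
\newcommand\cS{{\mathcal S}}
\newcommand\cG{{\mathcal G}}
\newcommand\sa{{\mathbf a}}
\newcommand\sbb{{\mathbf b}}

\begin{document}

\title[Boundary Entropy of Piecewise Affine Maps]{Boundary Entropy and Maximal Entropy Measures for Piecewise Affine Maps}
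\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider piecewise affine maps in any dimension, without assuming continuity, injectivity or hyperbolicity. When a two-sided entropy of the boundary of the partition is smaller than the entropy of the map, we show that ergodic measures of maximal entropy exist, are finite in number and are exponentially mixing up to a period, and that the zeta function extends meromorphically to an explicit larger disk. The condition is automatic for piecewise affine surface homeomorphisms with positive entropy. For these we also prove that transitivity implies uniqueness. This strengthens the finiteness theorem of Buzzi. The proof uses convexity to find a set whose first returns are exactly Markov.
\end{abstract}

\maketitle

\section{Introduction}

For a uniformly hyperbolic system, a finite Markov partition reduces the study of maximal entropy measures to linear algebra. Hofbauer \cite{Ho} found that, for piecewise monotone interval maps, positive entropy can stand in for hyperbolicity, because the orbits that obstruct the Markov property are too few to matter. Buzzi carried this principle over to multidimensional maps of expanding type for which the boundary of the partition has less entropy than the map \cite{Bu97,Bu99,Bu10}.

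Saddle behavior is harder to handle. In \cite{Bu09}, Buzzi proved that a piecewise affine surface homeomorphism with positive entropy has finitely many ergodic measures of maximal entropy, and he bounded its number of periodic points from below. Among further problems he listed uniqueness under transitivity, the meromorphic extension of the zeta function, and the case of higher dimensions.

The smooth theory has since advanced considerably. Building on Sarig's coding \cite{Sa}, Buzzi, Crovisier and Sarig obtained finiteness, uniqueness under transitivity and exponential mixing for $C^\infty$ surface diffeomorphisms with positive entropy \cite{BCS1,BCS2}. Liao and Tong \cite{LT} extended the zeta function of their $\chi$-hyperbolic periodic orbits. See also \cite{LinT} for finite smoothness and \cite{DL,Gh} for smooth endomorphisms. For maps with singularities there are general codings \cite{LM,ALP} and a criterion for two maximal measures to coincide \cite{LOP}. Global results are known for piecewise uniformly hyperbolic surface maps \cite{De} and for Sinai billiards \cite{CD}. For general piecewise affine surface homeomorphisms, the theorem of \cite{Bu09} has remained, as far as we know, the strongest available.

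This paper addresses the three problems above, and proves exponential mixing, through a single entropy condition.

\subsection{Definitions and Statements}

A \new{piecewise affine map} in dimension $d\geq1$ consists of a finite family $P$ of disjoint, bounded, open, convex polytopes of $\RR^d$ and a map $T:\bigcup P\to\RR^d$ which agrees on each $A\in P$ with an invertible affine map $T_A$. Invariant measures are probability measures carried by the orbits that stay in $\bigcup P$. As in \cite{Bu09}, a \new{maximum measure} is an ergodic one with the largest possible entropy.

A word $w=A_0\dots A_{n-1}$ is \new{admissible} if its \new{cylinder} $[w]:=\bigcap_{j<n}T^{-j}A_j$ is not empty. Let $a_n$ be the number of admissible words of length $n$. We assume that it never vanishes. An admissible word $w=A_{-r}\dots A_r$ is a \new{boundary word} of radius $r$ if the closure of $T^r[w]$ meets $\partial A_0$. Let $b_r$ be the number of such words. The \new{entropy} and the \new{boundary entropy} are
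$$
 h:=\lim_{n\to\infty}\frac{\log a_n}{n},\qquad
 \hb:=\limsup_{r\to\infty}\frac{\log^+ b_r}{2r+1}.
$$
Clearly $0\leq\hb\leq h$. We put $h_*:=(h+\hb)/2$. Finally, $\Per_n$ is the number of isolated fixed points of $T^n$, and $\zeta_T(z):=\exp\sum_{n\geq1}\Per_nz^n/n$.

\begin{theorem}\label{thm-main}
Let $T$ be a piecewise affine map, in any dimension, with $\hb<h$.
\begin{enumerate}
\item There are finitely many maximum measures $\mu_1,\dots,\mu_k$, and $k\geq1$. They have entropy $h$ and no zero Lyapunov exponent.
\item Each $\mu_i$ is the average of $p_i$ distinct measures $T^j_*\nu_i$, $0\leq j<p_i$, where $p_i\geq1$ and $\nu_i$ is $T^{p_i}$-invariant with Bernoulli natural extension. For $0<\gamma\leq1$ there are $C<\infty$ and $\kappa<1$ such that, for all $\gamma$-H\"older functions $\varphi,\psi$ and all $n\geq0$,
$$
 \left|\int\varphi\cdot\psi\circ T^{np_i}\,d\nu_i-\int\varphi\,d\nu_i\int\psi\,d\nu_i\right|
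 \leq C\kappa^n\|\varphi\|_\gamma\|\psi\|_\gamma .
$$
\item The function $\zeta_T$ extends meromorphically to $|z|<e^{-h_*}$. For some $h'<h$,
$$
 \Per_n=e^{nh}\sum_{i:\;p_i|n}p_i+O(e^{nh'}).
$$
\end{enumerate}
\end{theorem}

In the setting of \cite{Bu09}, positive entropy is the only assumption needed.

\begin{theorem}\label{thm-surf}
Let $T$ be a piecewise affine homeomorphism of a compact affine surface $M$ with $\htop(T)>0$. Then conclusions {\rm(1)--(3)} hold on $M$, with $h=\htop(T)$ and with $3h/4$ in place of $h_*$. Here all invariant measures and all isolated periodic points are taken into account, including those on the singular lines.

If $T$ is topologically transitive, the maximum measure is unique. If $T$ is topologically mixing, this measure is Bernoulli and exponentially mixing, and $\Per_n=e^{nh}+O(e^{nh'})$.
\end{theorem}

The next two propositions verify the hypothesis of Theorem \ref{thm-main}. Let $\mult^+_n$, resp.\ $\mult_n^-$, be the largest number of admissible words $w$ of length $n$ such that the closures of the sets $[w]$, resp.\ $T^n[w]$, have a common point. Let $h^\pm:=\limsup_n\frac1n\log\mult^\pm_n$. The number $h^+$ is the multiplicity entropy of \cite{Bu97}.

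\begin{proposition}\label{prop-plane}
If $d=2$, then $\hb\leq\frac12(h+\max(h^+,h^-))$. If moreover $T$ is injective, then $h^+=h^-=0$, so that $\hb\leq h/2$.
\end{proposition}

Thus Theorem \ref{thm-main} covers all injective planar maps with $h>0$, continuous or not.

\begin{proposition}\label{prop-mod1}
Let $B$ be an invertible real $d\times d$ matrix with no eigenvalue of modulus one, whose unstable space lies in no coordinate hyperplane. For every $c\in\RR^d$, the map $y\mapsto By+c \bmod\ZZ^d$ of the unit cube satisfies $\hb<h$.
\end{proposition}

These matrices are open and dense among those with spectral radius larger than one. Finiteness for expanding matrices is due to Buzzi \cite{Bu97}.

\subsection{Outline of the Proof}

An itinerary imposes one convex constraint at each time $j$. Usually this constraint follows, with room to spare, from the other constraints in a finite window around $j$. In section \ref{sec-pointwise} we call a time a \emph{cut} if no window extends across it by more than a fixed margin. Convexity then produces invariant cones, so that frequent cuts imply hyperbolicity.

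In section \ref{sec-markov} we attach to each cut one of finitely many \emph{states}. It records the nearby symbols and the way in which the stable and unstable subspaces cross their cylinder. Gluing two itineraries at a common state preserves admissibility and neither creates nor destroys cuts. This gives a one-to-one Markov coding by first returns, where \cite{Bu09} needed selected returns and a finite-to-one tower.

The entropy condition enters in section \ref{sec-returns}: long stretches without cuts are covered by boundary words and are therefore exponentially rare. Section \ref{sec-main} deduces the theorems. The appendices prove the two propositions.

\subsection{Some Comments}

The strict inequality $\hb<h$ cannot be dropped, since there are piecewise affine maps with no maximum measure and others with uncountably many \cite[Appendix C]{Bu09}. We do not claim that the radius $e^{-h_*}$ is optimal. We do not bound the number of maximum measures in terms of $\#P$, which is another question of \cite{Bu09}.

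Our $\hb$ is a two-sided variant of Buzzi's boundary entropy. Climenhaga \cite{Cl} also builds towers with exponential tails from an entropy gap, starting from a specification property. The cone argument of section \ref{sec-pointwise} is in the tradition of \cite{Wo}. The use of quadrilaterals to exploit transitivity comes from \cite{BCS1}.

\section{Pointwise Estimates}\label{sec-pointwise}

In this section and the next, $T$ is an arbitrary piecewise affine map. Intervals of time are intervals of integers, and $\Delta:=\max_{A\in P}\diam A$.

\subsection{Symbolic Dynamics}

Let $\Sigma\subset P^\ZZ$ be the set of sequences whose finite subwords are all admissible, with the shift $\sigma$. By compactness, for each $k$, the $k$ central letters of any long enough admissible word occur in $\Sigma$. Hence $\htop(\Sigma)=h$.

For $x\in P^\ZZ$, define affine maps $T_x^j$, $j\in\ZZ$, by $T^0_x=\operatorname{id}$ and $T_x^{j+1}=T_{x_j}\circ T_x^j$. Let $B_j$ be the linear part of $T^j_x$ and set
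$$
 K_j:=(T_x^j)^{-1}(\overline{x_j}),\qquad K_I:=\bigcap_{j\in I}K_j .
$$
All objects attached to $x$ are thus drawn at time $0$. Applying $T_x^t$ gives the \emph{picture at time $t$}. In it, the sets $K_j$, for $j$ in an interval $I\ni t$, depend only on the word $x|I$. A finite word $x|I$ is admissible exactly when $\INT K_I\neq\emptyset$, and then $K_I$ is the closure of its interior.

Let $Z:=\{(x,y):x\in\Sigma,\ y\in K_\ZZ\}$, a compact space with the homeomorphism $(x,y)\mapsto(\sigma x,T_{x_0}y)$. The natural extension of any $T$-invariant measure is an invariant measure on $Z$. The following observation is from \cite[Section 2.1]{Bu09}.

\begin{lemma}\label{lem-ext}
The projection $Z\to\Sigma$ preserves the entropy of every invariant measure.
\end{lemma}

\begin{proof}
On the fiber above $x$, the $n$-step Bowen distance comes from the norm $\max_{0\leq j<n}|B_jv|$, for which the fiber has diameter at most $\Delta$. By comparing volumes, an $\eps$-separated subset has at most $(1+2\Delta/\eps)^d$ points. So the fibers have zero topological entropy. By \cite{LW}, the entropy of a measure exceeds that of its projection by at most the average topological entropy of the fibers.
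\end{proof}

\subsection{Cuts}

Let $x\in\Sigma$. We call $[j-r,j+r]$ a \new{boundary interval} if $x$ carries a boundary word on it, that is, if $K_{[j-r,j+r]}\not\subset\INT K_j$. A smaller interval with the same center is then also a boundary interval. The \new{window} of $j$ is $I_j:=[j-\rho_j,j+\rho_j]$, where
$$
 \rho_j:=\min\{r\geq0:K_{[j-r,j+r]}\subset\INT K_j\}.
$$
If there is no such $r$, we set $\rho_j=\infty$ and $I_j=\ZZ$. Any sequence of $\Sigma$ which agrees with $x$ on $I_j$ has the same window at $j$. Fix an integer $m\geq1$.

\begin{definition}
A time $t$ is a \new{cut} (or $m$-cut) of $x$ if
$$
 I_j\subset[t-m,\infty)\ \text{ for all }j\geq t
 \quad\text{and}\quad
 I_j\subset(-\infty,t+m)\ \text{ for all }j<t .
$$
A time $j$ which violates one of these inclusions \new{obstructs} $t$.
\end{definition}

\begin{lemma}\label{lem-obstruct}
If $j$ obstructs $t$, then $t$ lies in a boundary interval of radius at least $m$ contained in $I_j$. If moreover $s<t<s'$ with $s,s'$ cuts, then $j\in[s,s')$ and $I_j\subset[s-m,s'+m)$.
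\end{lemma}

\begin{proof}
Take the interval with center $j$ and radius $j-t+m$ if $j\geq t$, or radius $t+m-1-j$ if $j<t$. For the second claim, a time $j<s$ obstructing $t$ would obstruct $s$, and a time $j\geq s'$ would obstruct $s'$.
\end{proof}

The \emph{early} and \emph{late} constraints at time $t$ are the compact convex sets
$$
 E_t:=K_{[t-m,t)},\qquad L_t:=K_{[t,t+m)} .
$$

\begin{lemma}\label{lem-convex}
If $s<t$ are cuts, then $E_s\cap L_t=K_{[s-m,t+m)}\subset\INT K_{[s,t)}$.
\end{lemma}

\begin{proof}
The inclusion holds because $I_j\subset[s-m,t+m)$ for $j\in[s,t)$. It shows that the nonempty set $K_{[s-m,t+m)}=E_s\cap L_t\cap K_{[s,t)}$ is both open and closed in the convex set $E_s\cap L_t$.
\end{proof}

\subsection{Invariant Subspaces and Lyapunov Exponents}

We say that $x$ has \new{frequent cuts} if its cuts have positive lower density in both half-lines. A pair of cuts $s<t$ is \new{$N$-short} if $m\leq t-s\leq N$. Pairs are disjoint if the intervals $[s,t)$ are. Let
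$$
 V^s:=\{v:\sup_{j\geq0}|B_jv|<\infty\},\qquad V^u:=\{v:\sup_{j\leq0}|B_jv|<\infty\}.
$$

\begin{proposition}\label{prop-hyp}
Let $x\in\Sigma$ have frequent cuts.
\begin{enumerate}
\item Every $v\neq0$ satisfies $\limsup_{|j|\to\infty}|j|^{-1}\log|B_jv|>0$. Thus $V^u\cap V^s=\{0\}$.
\item $K_\ZZ$ is a single point $q=q(x)$, which lies in every $\INT K_j$.
\item Put $U(x):=q+V^u$ and $S(x):=q+V^s$. For every cut $t$,
$$
 U(x)\cap L_t\subset\INT K_j\ \ (j<t),\qquad S(x)\cap E_t\subset\INT K_j\ \ (j\geq t).
$$
Moreover $B_j|V^s\to0$ and $B_{-j}|V^u\to0$ as $j\to+\infty$.
\item If each of $[-n+m,0]$ and $[1,n-m]$ contains $k$ disjoint $N$-short pairs, then $\diam K_{[-n,n]}\leq\Delta\theta_N^k$, where $\theta_N<1$ does not depend on $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, $K_\ZZ$ contains a point $q$. By Lemma \ref{lem-convex}, it lies in every $\INT K_j$. For a finite interval $I$, consider the gauge
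$$
 g_I(v):=\inf\{\lambda>0:q+v/\lambda\in K_I\}=\max_{j\in I}g_{\{j\}}(v).
$$
Note that $g_{\{j\}}(v)\geq|B_jv|/\Delta$. Fix $v\neq0$, omit it from the notation, and write $e_t:=g_{[t-m,t)}$ and $l_t:=g_{[t,t+m)}$. These numbers are positive.

Let $s<t$ be cuts. The compact set $E_s\cap L_t$ contains $q$ and lies in the interior of $K_{[s,t)}$. Hence there are $\theta<1$ and $C<\infty$, depending only on the word $x|[s-m,t+m)$, such that
\begin{equation}\label{eq-gauge}
 g_{[s,t)}\leq\theta\max(e_s,l_t),\qquad g_{[s,t)}\leq C\min(|B_sv|,|B_tv|).
\end{equation}
For $N$-short pairs only finitely many words occur, so we can use constants $\theta_N,C_N$. For such pairs we also have $l_s,e_t\leq g_{[s,t)}$.

Suppose $e_s\leq l_s$. Then $l_s\leq\max(g_{[s,t)},l_t)\leq\max(\theta l_s,l_t)$, whence $l_s\leq l_t$. Therefore $g_{[s,t)}\leq\theta l_t$ and $e_t\leq\max(e_s,g_{[s,t)})\leq l_t$. This and the symmetric argument give
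\begin{align}
 e_s\leq l_s&\implies e_t\leq l_t,\quad l_s\leq l_t,\quad\text{and }l_s\leq\theta_Nl_t\text{ for an $N$-short pair};\label{eq-fwd}\\
 l_t\leq e_t&\implies l_s\leq e_s,\quad e_t\leq e_s,\quad\text{and }e_t\leq\theta_Ne_s\text{ for an $N$-short pair}.\label{eq-bwd}
\end{align}

Keep every $m$-th cut. The resulting gaps are at least $m$ and have bounded averages. So, for some $N$, the number of disjoint $N$-short pairs in $[0,n]$ and in $[-n,0]$ grows at least linearly. If $e_s\leq l_s$ at some cut, let $(s_i,t_i)$ be successive disjoint short pairs after $s$, with $s_i=O(i)$. Then $C_N|B_{s_i}v|\geq l_{s_i}\geq\theta_N^{1-i}l_s$, so $v$ has a positive upper exponent in the future. If $l_s\leq e_s$, the same holds in the past. This proves (1). Item (2) follows, since $K_\ZZ-q\subset V^u\cap V^s$.

Let $v\in V^s\setminus\{0\}$. By the above, $l_t<e_t$ at every cut. By \eqref{eq-bwd}, $e_t$ decreases to $0$ along the cuts. Given a cut $t\leq j$, choose a cut $t'>j$. Then
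$$
 |B_jv|/\Delta\leq g_{\{j\}}<\max(e_t,l_{t'})=e_t .
$$
Hence $B_jv\to0$, and $q+v\in E_t$ implies $q+v\in\INT K_j$. The case of $V^u$ is symmetric. This proves (3).

Finally, let $(s',s)$ and $(t,t')$ be $N$-short with $s\leq0<t$. Lemma \ref{lem-convex} and \eqref{eq-gauge} give
$$
 g_{[s-m,t+m)}=\max(e_s,l_t)\leq\max(g_{[s',s)},g_{[t,t')})\leq\theta_N\,g_{[s'-m,t'+m)}.
$$
Using this $k$ times, we get $g_{\{0\}}\leq\theta_N^kg_{[-n,n]}$ for all $v$. This implies (4).
\end{proof}

\begin{definition}
A sequence $x\in\Sigma$ is \new{regular} (or $m$-regular) if it has frequent cuts and $V^u\oplus V^s=\RR^d$.
\end{definition}

\begin{corollary}\label{cor-regular}
If $0$ is a cut with positive probability for an ergodic measure on $\Sigma$, then this measure has no zero Lyapunov exponent and almost every sequence is regular. In particular, a periodic sequence with a cut is regular.
\end{corollary}

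\begin{proof}
Cuts are frequent by Birkhoff's theorem. Apply the two-sided Oseledets theorem to the cocycle $B_j$. Proposition \ref{prop-hyp}(1) excludes a zero exponent. The Oseledets spaces with negative, resp.\ positive, exponents lie in $V^s$, resp.\ $V^u$.
\end{proof}

\section{Construction of the Markov Structure}\label{sec-markov}

\subsection{States}

Consider the following sets of affine subspaces of $\RR^d$:
$$
 \cU_t:=\{U:\emptyset\neq U\cap L_t\subset\INT E_t\},\qquad
 \cS_t:=\{S:\emptyset\neq S\cap E_t\subset\INT L_t\}.
$$
They lie in the disjoint union of the affine Grassmannians of dimensions $0,\dots,d$. As $E_t$ and $L_t$ are polytopes, both sets are semi-algebraic by the Tarski--Seidenberg theorem. So they have finitely many connected components \cite[Chapter 2]{BCR}, each relatively open and closed.

A pair $(U,S)\in\cU_t\times\cS_t$ is \new{linked} at $t$ if $\dim U+\dim S=d$ and $U\cap S\cap E_t\cap L_t\neq\emptyset$.

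\begin{lemma}\label{lem-link}
Whether $(U,S)$ is linked at $t$ depends only on the components of $\cU_t$ and $\cS_t$ containing $U$ and $S$.
\end{lemma}

\begin{proof}
The condition is closed because $E_t\cap L_t$ is compact. If it holds, then $U\cap S\cap E_t\cap L_t$ lies in $\INT(E_t\cap L_t)$. It is therefore a nonempty, compact and open subset of the affine space $U\cap S$, which must be a point. So $U$ and $S$ meet transversally in $\INT(E_t\cap L_t)$, and the condition is open.
\end{proof}

Let $t$ be a cut of a regular sequence $x$. By Proposition \ref{prop-hyp}, $(U(x),S(x))$ belongs to $\cU_t\times\cS_t$ and is linked. Let $\alpha_t\ni U(x)$ and $\beta_t\ni S(x)$ be the corresponding components. The \new{state} of $x$ at $t$ is the triple $(x|[t-m,t+m),\alpha_t,\beta_t)$, read in the picture at time $t$. There are finitely many states.

\begin{lemma}\label{lem-arrow}
Let $s<t$ be cuts of a regular sequence $x$. Then $\alpha_s\subset\alpha_t$ and $\beta_t\subset\beta_s$. For all $U\in\alpha_s$ and $S\in\beta_t$, both $U\cap L_t$ and $S\cap E_s$ lie in $\INT K_{[s,t)}$.
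\end{lemma}

\begin{proof}
Let $U\in\alpha_s$. By Lemma \ref{lem-link}, $U$ meets $S(x)\cap E_s$, which lies in $L_t$ by Proposition \ref{prop-hyp}(3). So $U\cap E_s\cap L_t$ is not empty. By Lemma \ref{lem-convex}, it lies in $U\cap L_s\subset\INT E_s$. It is thus open and closed in the convex set $U\cap L_t$, hence equal to it. By Lemma \ref{lem-convex} again,
$$
 \emptyset\neq U\cap L_t\subset\INT E_s\cap\INT K_{[s,t)}\subset\INT E_t .
$$
So $\alpha_s$ is a connected subset of $\cU_t$ containing $U(x)$, and $\alpha_s\subset\alpha_t$. The other half is symmetric.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $x\in\Sigma$ have frequent cuts and let $t$ be one of them. Let $(U_k,S_k)$ be pairs linked at $t$ such that, for some $n_k\to\infty$,
$$
 U_k\cap L_t\subset K_{[-n_k,t)},\qquad S_k\cap E_t\subset K_{[t,n_k]} .
$$
Then $x$ is regular, $U_k\to U(x)$ and $S_k\to S(x)$.
\end{lemma}

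\begin{proof}
The point $U_k\cap S_k$ lies in $K_{[-n_k,n_k]}$, so it tends to $q(x)$. Let $(U,S)$ be any subsequential limit. Both subspaces contain $q(x)$, and their dimensions add up to $d$. Each point of $U\cap\INT L_t$ is a limit of points of $U_k\cap L_t$, so it lies in $K_j$ for all $j<t$. Since $q(x)\in\INT L_t$, the direction of $U$ is contained in $V^u$. Likewise that of $S$ is contained in $V^s$. As $V^u\cap V^s=\{0\}$, both inclusions are equalities.
\end{proof}

\begin{corollary}\label{cor-cont}
On the set of regular sequences with a cut at $0$, the subspaces $U(x)$ and $S(x)$ vary continuously, and the state at $0$ is locally constant.
\end{corollary}

\begin{proof}
If $x^{(k)}\to x$ in this set, apply Lemma \ref{lem-limit} to $(U(x^{(k)}),S(x^{(k)}))$, using Proposition \ref{prop-hyp}(3).
\end{proof}

\subsection{The Graph of First Returns}

Let $\cG=\cG_m$ be the following graph. Its vertices are the states. An \new{arrow} of length $n$ from $\sa$ to $\sbb$ is a triple $(\sa,w,\sbb)$ for which some regular sequence has consecutive cuts $0$ and $n$, states $\sa$ and $\sbb$ at these times, and the word $w$ on $[-m,n+m)$.

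Subdivide each arrow of length $n$ into $n$ edges, and let $\hS$ be the Markov shift of the resulting countable graph. A point of $\hS$ is a bi-infinite path of arrows, together with the times $\dots<t_k<t_{k+1}<\cdots$ at which it visits the states. Let $\hS^\#$ be the set where these times have positive lower density in both half-lines. By the ergodic theorem, $\hS^\#$ carries every invariant probability measure of $\hS$.

The words of two consecutive arrows agree on their overlap, which is the word of the common state. So a path spells a sequence, and this defines a map $\pi:\hS\to P^\ZZ$ commuting with the shifts. The letter at time $j$ depends only on the vertex of the subdivided graph visited at time $j$.

\begin{proposition}\label{prop-coding}
The map $\pi$ is a bijection, hence a Borel isomorphism, from $\hS^\#$ onto the set of regular sequences. The cuts and states of $\pi(\hat x)$ are exactly those prescribed by $\hat x$.
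\end{proposition}

\begin{proof}
A regular sequence is the image of the path formed by its own cuts and states. It remains to show that, for $\hat x\in\hS^\#$, the sequence $x=\pi(\hat x)$ is regular with the prescribed cuts and states. Let $\alpha^k\subset\cU_{t_k}$ and $\beta^k\subset\cS_{t_k}$ be the prescribed components, drawn at time $0$.

\step{1}{Admissibility}
The conclusions of Lemma \ref{lem-arrow} for consecutive cuts involve only the data of the arrow, so they hold along our path. Let $k<l$ and $U\in\alpha^k$. Then $U\in\alpha^i$ for all $i\geq k$, and in particular $U\cap L_{t_l}\neq\emptyset$. A point of this set lies in $\INT K_{[t_{l-1},t_l)}$, hence in $U\cap L_{t_{l-1}}$. By descending induction, and by symmetry,
\begin{equation}\label{eq-chain}
 \emptyset\neq U\cap L_{t_l}\subset\INT K_{[t_k,t_l)}\ \ (U\in\alpha^k),\qquad
 S\cap E_{t_k}\subset\INT K_{[t_k,t_l)}\ \ (S\in\beta^l).
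\end{equation}
Thus $x\in\Sigma$.

\step{2}{Cuts}
On $[t_k-m,t_{k+1}+m)$, the sequence $x$ agrees with a regular sequence $x'$ having consecutive cuts $t_k$ and $t_{k+1}$. For $j\in[t_k,t_{k+1})$, the window of $j$ for $x'$ lies in that interval, so it is also the window of $j$ for $x$. As this holds for all $k$, every $t_k$ is a cut of $x$. By Lemma \ref{lem-obstruct}, a time strictly between $t_k$ and $t_{k+1}$ is obstructed in $x'$ by some $j\in[t_k,t_{k+1})$. The same $j$ obstructs it in $x$. So $x$ has no other cuts.

\step{3}{States}
Fix $l$. For $k\geq1$, choose $U_k\in\alpha^{l-k}\subset\alpha^l$ and $S_k\in\beta^{l+k}\subset\beta^l$. They are linked at $t_l$ by Lemma \ref{lem-link}. By \eqref{eq-chain} and Lemma \ref{lem-limit}, $x$ is regular and $(U_k,S_k)\to(U(x),S(x))$. This limit belongs to $\cU_{t_l}\times\cS_{t_l}$, in which $\alpha^l\times\beta^l$ is closed. So the state at $t_l$ is the prescribed one.
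\end{proof}

\section{Analysis of Large Return Times}\label{sec-returns}

We now assume $\hb<h$ and fix an arbitrary $h_1\in(h_*,h)$.

\begin{proposition}\label{prop-tail}
For every large enough $m$, the following hold.
\begin{enumerate}
\item The number of arrows of length $n$ in $\cG_m$ is $O(e^{nh_1})$.
\item The number of $x\in\Sigma$ with $\sigma^nx=x$ and no cut is $O(e^{nh_1})$.
\item For every ergodic measure on $\Sigma$ with entropy larger than $h_1$, the time $0$ is a cut with positive probability.
\end{enumerate}
\end{proposition}

\subsection{A Combinatorial Estimate}

Put $\eps:=(h_1-h_*)/2$. Let $W(n,c)$ be the number of admissible words of length $n$ which contain disjoint boundary intervals of total length at least $c$, all but at most one having radius at least $m$.

\begin{lemma}\label{lem-count}
For every large enough $m$, $W(n,c)\leq Ce^{(h+\eps)n-(h-\hb)c}$, where $C$ does not depend on $n$ or $c$.
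\end{lemma}

\begin{proof}
Choose $C_0\geq1$ with $a_k\leq C_0e^{(h+\eps/2)k}$ and $b_r\leq C_0e^{(\hb+\eps/2)(2r+1)}$ for all $k,r$. There are at most $s:=1+n/2m$ intervals, and they are determined by their sets of left and right endpoints. With $\delta:=\min(1,\eps/8)$, an $n$-element set has at most $\delta^{-s}(1+\delta)^n$ subsets of size at most $s$. Choosing the intervals, then the words on them and on the gaps, we get
$$
 W(n,c)\leq\delta^{-2s}e^{\eps n/4}\cdot C_0^{2s+1}e^{(h+\eps/2)n-(h-\hb)c}.
$$
It suffices to take $m$ with $(C_0/\delta)^{1/m}\leq e^{\eps/4}$.
\end{proof}

\subsection{Stretches without Cuts}

Any finite family of intervals has a disjoint subfamily covering at least half of its union. Indeed, in a minimal subfamily with the same union, ordered from left to right, the members of each parity are disjoint.

\begin{proof}[Proof of Proposition \ref{prop-tail}]
(1) If $0$ and $n$ are consecutive cuts, Lemma \ref{lem-obstruct} covers $(0,n)$ by boundary intervals of radius at least $m$ contained in $[-m,n+m)$. So there are at most $W(n+2m,(n-1)/2)=O(e^{(h_*+\eps)n})$ possible words. The number of states is finite.

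(2) If some $\rho_j$ exceeds $\lfloor n/2\rfloor$, then $x$ is determined by $j\bmod n$ and a boundary word of radius $\lfloor n/2\rfloor$. This accounts for at most $nb_{\lfloor n/2\rfloor}$ sequences.

Otherwise all boundary intervals are shorter than $n$, and those of radius at least $m$ project to arcs covering $\ZZ/n\ZZ$. In a minimal subcover, each arc has a point belonging to no other. Number the arcs $J_1,\dots,J_k$ in the cyclic order of these points. Only cyclically adjacent arcs can meet. If $k$ is even, the arcs of one parity are disjoint and have total length at least $n/2$.

If $k$ is odd, then $k\geq3$ and $\sum\#J_i=n+\sum\#(J_i\cap J_{i+1})$, with indices mod $k$. Renumber so that $o:=\#(J_k\cap J_1)$ is the smallest overlap. Remove $o$ points from each end of $J_1$, and discard it if nothing remains. The arcs of each parity are now disjoint, and all the lengths still add up to at least $n+3o-2o\geq n$. So again one parity has total length at least $n/2$.

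Reading one period of $x$ from the start of a selected arc, we find at most $nW(n,n/2)$ sequences. Both counts are $O(e^{nh_1})$.

(3) Suppose that $0$ is almost surely not a cut, and let $\delta>0$. By Lemma \ref{lem-obstruct}, for some $r_0$, the time $0$ lies in a boundary interval with radius in $[m,r_0]$ with probability more than $1-\delta$. By the ergodic theorem, with probability tending to $1$, such intervals contained in $[0,n)$ cover at least $(1-2\delta)n$ times. The word $x|[0,n)$ is then one of those counted by $W(n,(\frac12-\delta)n)$. The Shannon--McMillan--Breiman theorem bounds the entropy by $h_*+\eps+\delta(h-\hb)$, which is less than $h_1$ for small $\delta$.
\end{proof}

\section{Proof of the Main Results}\label{sec-main}

The first three subsections prove the three parts of Theorem \ref{thm-main}. Fix $m$ as in Proposition \ref{prop-tail}.

\subsection{Maximal Entropy Measures}\label{sec-mme}

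By Proposition \ref{prop-tail}(3) and Corollary \ref{cor-regular}, an ergodic measure on $\Sigma$ with entropy above $h_1$ is carried by regular sequences and has no zero exponent. For regular $x$, the points $q(\sigma^jx)$ form a full $T$-orbit with itinerary $x$, and this is the only such orbit. The measure is therefore the natural extension of its image by $q$. With Lemma \ref{lem-ext} and Proposition \ref{prop-coding}, we see that $\pi$ and $q$ give entropy-preserving bijections between the ergodic measures with entropy above $h_1$ of $\hS$, of $\Sigma$ and of $T$. The subshift $\Sigma$ has a maximum measure, of entropy $h$. Hence so does $T$.

Each ergodic measure of $\hS$ is carried by an irreducible component $\Gamma$ of $\cG$. There are finitely many components, because there are finitely many states. We use two theorems of Gurevi\v c \cite{Gu}. For an irreducible countable graph, the supremum of the entropies of invariant measures equals the growth rate of the number of closed paths at a vertex. If this number is finite, at most one measure attains it. So each component carries at most one maximum measure, which proves (1).

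For later use we describe these measures. Let $F_\Gamma(z)$ be the finite matrix, indexed by the states of $\Gamma$, whose $(\sa,\sbb)$ entry is the sum of $z^{\rm length}$ over the arrows from $\sa$ to $\sbb$. By Proposition \ref{prop-tail}(1), it is holomorphic for $|z|<e^{-h_1}$. If $f_n(\Gamma)$ is the number of fixed points of the $n$-th power of the shift of $\Gamma$, the usual expansion of $\log\det$ into traces gives
\begin{equation}\label{eq-det}
 \exp\sum_{n\geq1}f_n(\Gamma)\frac{z^n}{n}=\frac1{\det(I-F_\Gamma(z))}.
\end{equation}

The Perron eigenvalue $\lambda_\Gamma(z)$ increases continuously from $0$ on $(0,e^{-h_1})$. Suppose $\lambda_\Gamma(e^{-c})=1$ for some $c>h_1$, with positive right eigenvector $(r_\sa)$. Give each arrow of length $n$ from $\sa$ to $\sbb$ the transition probability
\begin{equation}\label{eq-parry}
 e^{-cn}r_\sbb/r_\sa .
\end{equation}
The mean length is finite, so this defines an ergodic Markov measure with full support in the shift of $\Gamma$. Its entropy is $c$ by Abramov's formula, so $c\leq h$. It follows that $\lambda_\Gamma(e^{-h})\leq1$ for every $\Gamma$.

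If $\lambda_\Gamma(e^{-h})<1$, the determinant in \eqref{eq-det} has no zero on a disk of radius larger than $e^{-h}$. Then $f_n(\Gamma)$ has growth rate less than $h$, and $\Gamma$ carries no maximum measure. If $\lambda_\Gamma(e^{-h})=1$, then $\Gamma$ carries exactly one, given by \eqref{eq-parry} with $c=h$. We denote these last components by $\Gamma_1,\dots,\Gamma_k$, and we let $p_i$ be the greatest common divisor of the lengths of the closed paths in $\Gamma_i$.

\subsection{Exponential Mixing}

Fix $i$, write $p=p_i$, and choose a state $\sa$ of $\Gamma_i$. By \eqref{eq-parry} and $h_1<h$, the lengths of the arrows have an exponential moment. The successive states form a finite irreducible chain. Hence the return time to $\sa$ has an exponential moment too.

Let $\hat\nu$ be the normalized restriction of the Markov measure to the cyclic class of $\sa$, and put $\nu_i:=(q\circ\pi)_*\hat\nu$. The measures $T^j_*\nu_i$, $0\leq j<p$, have average $\mu_i$. They are distinct because their natural extensions are.

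Observed every $p$ steps under $\hat\nu$, the chain is stationary, irreducible and aperiodic. For such a chain, an exponential moment for one return time implies geometric ergodicity \cite[Theorem 15.0.1]{MT}, hence exponential decay of the coefficients of absolute regularity \cite[Theorem 3.7]{Br}. So the process formed by the blocks of $p$ letters is weak Bernoulli, hence Bernoulli \cite{FO}. Also, two functions bounded by $1$ which depend on intervals of time at distance $n$ have a covariance that is exponentially small in $n$, uniformly in the functions.

To pass to H\"older functions, group the excursions from $\sa$ into blocks of $m$, starting at the first visit after time $0$. That visit time has an exponential tail. The blocks are independent and identically distributed, and their lengths are at least $m$ and have an exponential moment. Choose $N$ such that a block has length at most $N$ with positive probability. By Chernoff's bound there is $\delta>0$ such that, outside a set of exponentially small measure, $[1,n-m]$ contains $\delta n$ disjoint $N$-short pairs. The same holds for $[-n+m,0]$. By Proposition \ref{prop-hyp}(4), $\int(\diam K_{[-n,n]})^\gamma\,d\hat\nu$ decays exponentially.

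Thus $\varphi\circ q$ is approximated in $L^1$ by a function of $x|[-n,n]$ bounded by $\sup|\varphi|$, with an exponentially small error proportional to $\|\varphi\|_\gamma$. To estimate the correlation at time $np$, use these approximations of $\varphi$ and $\psi$ with radius $\lfloor np/3\rfloor$. This proves (2).

\subsection{Number of Periodic Points}

The fixed points of $T^n$ in a cylinder of length $n$ form a convex set. So an isolated one is determined by its itinerary, an $n$-periodic element of $\Sigma$. Conversely, an $n$-periodic sequence $x$ with a cut is regular, and $q(x)$ is fixed by $T^n$. It is isolated because $V^u\cap V^s=\{0\}$. Propositions \ref{prop-coding} and \ref{prop-tail}(2) now give
\begin{equation}\label{eq-per}
 \Per_n=\sum_\Gamma f_n(\Gamma)+O(e^{nh_1}).
\end{equation}
By \eqref{eq-det}, $\zeta_T$ is meromorphic for $|z|<e^{-h_1}$. Since $h_1\in(h_*,h)$ was arbitrary, it is meromorphic for $|z|<e^{-h_*}$.

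We locate the zeros of $\det(I-F_{\Gamma_i}(z))$ in $|z|\leq e^{-h}$. Such a zero has $\lambda_{\Gamma_i}(|z|)\geq1$, so $z=\omega e^{-h}$ with $|\omega|=1$. By Wielandt's equality case in the Perron--Frobenius theorem, $F_{\Gamma_i}(z)=DF_{\Gamma_i}(e^{-h})D^{-1}$ for a diagonal unitary matrix $D$. Equality in the triangle inequality then forces $\omega^n=D_\sa/D_\sbb$ for every arrow of length $n$ from $\sa$ to $\sbb$. Hence $\omega^{p_i}=1$.

The zero $e^{-h}$ is simple, because the Perron eigenvalue is simple and has positive derivative. By \eqref{eq-det}, the determinant is a function of $z^{p_i}$. It is therefore $1-(e^hz)^{p_i}$ times a function which is holomorphic and nonzero on a disk of radius larger than $e^{-h}$. Taking logarithms, $f_n(\Gamma_i)=p_ie^{nh}+O(e^{nh'})$ for some $h'<h$ when $p_i|n$, and $f_n(\Gamma_i)=0$ otherwise. With \eqref{eq-per}, this proves (3) and Theorem \ref{thm-main}.\qed

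\subsection{Surface Homeomorphisms}

Let $T:M\to M$ be as in Theorem \ref{thm-surf}. Cut $M$ into finitely many closed convex polygons, each within an affine chart, and lay them out disjointly in $\RR^2$. Let $\iota$ be the natural Lipschitz map from their union onto $M$. Subdivide them into convex polygons, each mapped affinely by $T$ into one of the initial polygons. The interiors of the new polygons form a family $P$. We obtain an injective planar piecewise affine map with $\iota\circ T_A=T\circ\iota$ on $\overline A$. We identify each $A\in P$ with $\iota(A)$ and call the sets $\iota(\partial A)$ the edges.

The map $(x,y)\mapsto\iota(y)$ is a continuous semiconjugacy from $Z$ to $M$. It is onto, because the orbits which avoid the edges are dense by Baire's theorem. So each ergodic measure on $M$ lifts to an ergodic measure on $Z$ with at least the same entropy. By Lemma \ref{lem-ext}, $h\geq\htop(T)>0$. By Proposition \ref{prop-plane}, Theorem \ref{thm-main} applies, with $h_*\leq3h/4$. If an ergodic measure on $M$ has entropy above $h_1$, its lift is carried by regular sequences, so the measure gives no mass to the edges. Hence $\htop(T)=h$, and the maximum measures on $M$ are those of the planar map. This gives (1) and (2).

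For (3), we bound the number of isolated fixed points of $T^n$ whose orbit meets an edge. Let $r=\lfloor n/2\rfloor$. Such an orbit contains a point whose $r$-th image is on an edge. Lift this point to $(x,y)\in Z$. Then $w=x|[0,2r]$ is a boundary word, and it determines $T^n_x$. The map $\iota$ glues the polygons by finitely many affine identifications of segments or points. So
$$
 \{y'\in\overline{[w]}:\iota(T^n_xy')=\iota(y')\}
$$
is a union of a bounded number of convex sets. Each of them is mapped injectively into the fixed point set of $T^n$, so one that contains $y$ is reduced to $y$. The number of points to be added is thus $O(nb_r)=O(e^{nh_1})$, and \eqref{eq-per} holds on $M$.

\subsection{Uniqueness}

Assume that $T$ is topologically transitive. Thus, for nonempty open sets $O,O'$, there are arbitrarily large $n$ with $T^nO\cap O'\neq\emptyset$. Suppose that $\mu_1\neq\mu_2$ are maximum measures, with components $\Gamma_1\neq\Gamma_2$. We shall connect them by orbits which avoid the edges, and then enlarge $m$.

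\step{1}{Quadrilaterals}
As $\Gamma_i$ has positive entropy, it contains two distinct closed paths of equal length at some state. Concatenate them freely, with a junction at time $0$. This gives regular sequences $x(\xi,\eta)$, where $\xi$ and $\eta$ range over Cantor sets and record the past and future choices. Their shifts form a compact invariant set $X_i$. On it, the $\rho_j$ are bounded, and $q$ is continuous because $K_\ZZ$ is a point. The sets $\Lambda_i:=q(X_i)\subset M$ are compact and invariant. They are disjoint by Proposition \ref{prop-coding}.

The polygon $R:=E_0\cap L_0$ is the same for all $x=x(\xi,\eta)$. The subspace $U(x)$ is the set of $y$ for which $T^j_xy$ stays bounded as $j\to-\infty$, so it depends only on $\xi$. Likewise $S(x)$ depends only on $\eta$. Put $W^u(\xi):=U(x)\cap R$ and $W^s(\eta):=S(x)\cap R$.

By Proposition \ref{prop-hyp}(3), the backward orbit of a point of $W^u(\xi)$ avoids the edges and follows $x$. Distinct $\xi$ give distinct backward itineraries, because $\pi$ is injective. So the sets $W^u(\xi)$ are pairwise disjoint, and the same holds for the sets $W^s(\eta)$. In particular, none of them is all of $R$, so $\dim U(x)=\dim S(x)=1$. We thus have two families of disjoint chords of $R$, whose lines vary continuously by Corollary \ref{cor-cont}. Each chord of one family crosses each chord of the other in $\INT R$.

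For all but countably many $\xi$, the chord $W^u(\xi)$ meets the boundary of each cylinder in a finite set. For all but countably many $\eta$, the chord $W^s(\eta)$ is accumulated from both sides by chords of its family. Two such chords of each kind bound a closed convex quadrilateral $Q_i\subset\INT R$ with vertices in $\Lambda_i$. We take the chords so close together that $Q_1\cap\Lambda_2=Q_2\cap\Lambda_1=\emptyset$.

\step{2}{A connecting orbit}
By Proposition \ref{prop-hyp}(3), the forward images of the stable sides of $Q_1$ approach $\Lambda_1$ uniformly. The backward images of the unstable sides of $Q_2$ approach $\Lambda_2$ uniformly. So we can choose $n$ such that:
\begin{itemize}
\item $T^nQ_1$ meets $\INT Q_2$;
\item $T^nQ_1$ misses the unstable sides of $Q_2$;
\item the images by $T^n$ of the stable sides of $Q_1$ miss $Q_2$.
\end{itemize}
The connected set $\INT Q_2$ meets the closed set $T^nQ_1$ without being contained in it. So it meets $T^n\partial Q_1$, and hence $T^nJ$ for an unstable side $J$ of $Q_1$. The endpoints of $T^nJ$ are outside $Q_2$. Therefore $T^nJ$ contains an arc in $Q_2$ from an interior point to a stable side. This arc meets infinitely many of the stable chords of $X_2$ that accumulate on this side.

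Up to a finite set, $J$ is a finite union of segments, each contained in a cylinder of length $n$. The image of one of them is a segment meeting two of these disjoint chords, so it is transverse to them. Let $y\in J$ be the preimage of such an intersection point.

The whole orbit of $y$ avoids the edges. Its itinerary $x$ agrees with a sequence of $X_1$ at negative times, and with a sequence of $X_2$ from time $n$ on. By transversality, the spaces $V^u$ and $V^s$ of $x$ are distinct lines. Hence $K_\ZZ=\{y\}\subset\INT K_j$ for all $j$, and every $\rho_j$ is finite by compactness. For large $|j|$, the windows are those of sequences in $X_1\cup X_2$. So $\sup_j\rho_j<\infty$. For all large $m'$, every time is then an $m'$-cut of $x$, and $x$ is $m'$-regular. In the same way we get a sequence $x'$ going from $X_2$ to $X_1$.

\step{3}{Conclusion}
Fix $m'\geq m$ suitable for both $x$ and $x'$. Every $m$-cut is an $m'$-cut, so $m$-regular sequences are $m'$-regular. Section \ref{sec-mme} applies to $\cG_{m'}$. Let $\Gamma_i'$ be its component carrying $\mu_i$.

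The measure \eqref{eq-parry} has full support in the shift of $\Gamma_i$. So each $x(\xi,\eta)\in X_i$ is a limit of $\mu_i$-typical itineraries with an $m$-cut at $0$. By Corollary \ref{cor-cont}, its state at $0$ in $\cG_{m'}$ belongs to $\Gamma_i'$. The shifts $\sigma^jx$ accumulate on such a sequence of $X_1$ as $j\to-\infty$, and on such a sequence of $X_2$ as $j\to+\infty$. By Corollary \ref{cor-cont} again, the path of $x$ leads from $\Gamma_1'$ to $\Gamma_2'$. The path of $x'$ leads back. Thus $\Gamma_1'=\Gamma_2'$ and $\mu_1=\mu_2$, a contradiction.

Finally, if $T$ is topologically mixing, then $T^{p_1}$ is a transitive piecewise affine homeomorphism. It has the $p_1$ distinct maximum measures $T^j_*\nu_1$, so $p_1=1$. Theorem \ref{thm-surf} is proved.\qed

\appendix

\section{Boundary Entropy in the Plane}

We prove Proposition \ref{prop-plane}. Write a boundary word of radius $r$ as $ww'$, where $w$ has length $r$ and $w'$ has length $r+1$. The closures of $T^r[w]$ and $[w']$ have a common point on a side of an element of $P$. They cut two closed intervals on this side, and one of these intervals contains an endpoint of the other. Choose the side, then one of the words, then an endpoint of its interval, then the other word. This gives
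$$
 b_r\leq C\left(a_r\mult^+_{r+1}+a_{r+1}\mult^-_r\right),
$$
which proves the first claim.

Now let $T$ be injective. For homeomorphisms, $h^+=0$ is an observation of Newhouse reported in \cite{Bu09}. We give an argument which does not use continuity.

Fix $\ell\geq1$, and let $\mathcal V$ be the finite set of vertices of cylinders of length $\ell$. Fix a point $y$, and let $\mathcal W_n$ be the set of words $w$ of length $n$ with $y\in\overline{[w]}$. The open convex polygons $T^n[w]$, $w\in\mathcal W_n$, are pairwise disjoint. Let $y_w$ be the image of $y$ by the affine extension of $T^n|[w]$. If $ww'\in\mathcal W_{n+\ell}$, then $y_w$ lies in the closure of $T^n[w]\cap[w']$.

If $y_w\notin\mathcal V$, there are at most two choices of $w'$, as each of these disjoint cylinders contains a half-disk centered at $y_w$. Next, fix $z\in\mathcal V$. The polygons $T^n[w]$ with $y_w=z$ define disjoint open arcs in the circle of directions at $z$. So do the cylinders of length $\ell$ whose closure contains $z$. Each $ww'$ as above gives a pair of intersecting arcs. For two families of disjoint open arcs, the number of intersecting pairs is at most the total number of arcs. Therefore
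$$
 \#\mathcal W_{n+\ell}\leq2\,\#\mathcal W_n+a_\ell\,\#\mathcal V .
$$
So $\mult^+_n=O(2^{n/\ell})$ for every $\ell$, and $h^+=0$. The same argument for $T^{-1}$, with pieces $T(A)$, gives $h^-=0$.\qed

\section{Examples in Any Dimension}

We prove Proposition \ref{prop-mod1}. The elements of $P$ are the nonempty sets $\{y\in(0,1)^d:By+c\in k+(0,1)^d\}$, $k\in\ZZ^d$. Let $\RR^d=V^u\oplus V^s$ be the splitting of $B$, and let $\chi:=\log|\det(B|V^u)|>0$. Each facet of an element of $P$ is parallel to $H$ or $B^{-1}H$ for a coordinate hyperplane $H$. Neither of these contains $V^u$.

Choose a norm for which $B^{-1}|V^u$ and $B|V^s$ have norm at most $\kappa<1$. The cylinders of length $n$ cover almost all of the cube and have volume $O(e^{-n\chi})$. So $h\geq\chi$.

Near any point, the cylinders of length $\ell$ are disjoint unions of chambers of an arrangement of $O(\ell)$ hyperplanes. Hence $\mult^+_\ell=O(\ell^d)$. Given $\eps>0$, fix $\ell$ with $\mult^+_\ell\leq e^{\eps\ell}$. By compactness, there are balls $D^u\subset V^u$ and $D^s\subset V^s$, centered at $0$, such that any translate of $D^u+D^s$ meets at most $e^{\eps\ell}$ closed cylinders of length $\ell$. Put $Y_n:=B^{-n}D^u+D^s$. Since $B^jY_n\subset D^u+D^s$ for $0\leq j\leq n$, any translate of $Y_n$ meets $O(e^{\eps n})$ closed cylinders of length $n$. By a maximal packing argument, $O(e^{n\chi})$ translates of $Y_n$ cover the cube. Thus $h=\chi$.

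Let $w$ be admissible of length $r$. The closure of $T^r[w]$ lies within distance $O(\kappa^r)$ of a translate of $V^u$. Its intersection with a facet therefore projects, along $V^s$, into a bounded slab of $V^u$ of width $O(\kappa^r)$. As $B^{-r}D^u$ has diameter $O(\kappa^r)$, the packing argument covers this intersection by $O(\kappa^re^{r\chi})$ translates of $Y_r$. Hence
$$
 b_r=O\big(a_r\,\kappa^re^{r(\chi+\eps)}\big).
$$
Letting $\eps\to0$, we obtain $\hb\leq\max(0,h+\frac12\log\kappa)<h$.\qed

\begin{thebibliography}{99}

\bibitem{ALP} E. Araujo, Y. Lima, M. Poletti, \emph{Symbolic dynamics for nonuniformly hyperbolic maps with singularities in high dimension}, Mem. Amer. Math. Soc. 301 (2024), no. 1511.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Br} R. Bradley, \emph{Basic properties of strong mixing conditions. A survey and some open questions}, Probab. Surv. 2 (2005).

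\bibitem{Bu97} J. Buzzi, \emph{Intrinsic ergodicity of affine maps in $[0,1]^d$}, Monatsh. Math. 124 (1997).

\bibitem{Bu99} J. Buzzi, \emph{Markov extensions for multi-dimensional dynamical systems}, Israel J. Math. 112 (1999).

\bibitem{Bu09} J. Buzzi, \emph{Maximal entropy measures for piecewise affine surface homeomorphisms}, Ergodic Theory Dynam. Systems 29 (2009); arXiv:0709.2010.

\bibitem{Bu10} J. Buzzi, \emph{Puzzles of quasi-finite type, zeta functions and symbolic dynamics for multi-dimensional maps}, Ann. Inst. Fourier 60 (2010).

\bibitem{BCS1} J. Buzzi, S. Crovisier, O. Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. 195 (2022).

\bibitem{BCS2} J. Buzzi, S. Crovisier, O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, arXiv:2501.07455.

\bibitem{Cl} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. 364 (2018).

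\bibitem{CD} V. Climenhaga, J. Day, \emph{Every finite horizon Sinai billiard map has a unique measure of maximal entropy}, arXiv:2604.25881.

\bibitem{DL} A. Delplanque, H. Li, \emph{Strong positive recurrence for strongly entropy expanding maps}, arXiv:2610.29814.

\bibitem{De} M. Demers, \emph{Uniqueness and exponential mixing for the measure of maximal entropy for piecewise hyperbolic maps}, arXiv:2001.10068.

\bibitem{FO} N. Friedman, D. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. 5 (1970).

\bibitem{Gh} M. Ghezal, \emph{Finiteness of measures of maximal entropy for smooth saddle surface endomorphisms}, arXiv:2511.12345.

\bibitem{Gu} B. M. Gurevi\v c, \emph{Topological entropy of a countable Markov chain}, Soviet Math. Dokl. 10 (1969); \emph{Shift entropy and Markov measures in the path space of a denumerable graph}, ibid. 11 (1970).

\bibitem{Ho} F. Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, Israel J. Math. 34 (1979).

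\bibitem{LW} F. Ledrappier, P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. 16 (1977).

\bibitem{LT} G. Liao, Y. Tong, \emph{Periodic orbit asymptotics and dynamical zeta functions for smooth surface diffeomorphisms}, arXiv:2611.30294.

\bibitem{LM} Y. Lima, C. Matheus, \emph{Symbolic dynamics for non-uniformly hyperbolic surface maps with discontinuities}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem{LOP} Y. Lima, D. Obata, M. Poletti, \emph{Measures of maximal entropy for non-uniformly hyperbolic maps}, arXiv:2405.04676.

\bibitem{LinT} W. Lin, X. Tian, \emph{A transitive $C^{1+\alpha}$ surface diffeomorphism with positive entropy has at most one measure of maximal entropy}, arXiv:2611.29387.

\bibitem{MT} S. Meyn, R. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.

\bibitem{Sa} O. Sarig, \emph{Symbolic dynamics for surface diffeomorphisms with positive entropy}, J. Amer. Math. Soc. 26 (2013).

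\bibitem{Wo} M. Wojtkowski, \emph{Invariant families of cones and Lyapunov exponents}, Ergodic Theory Dynam. Systems 5 (1985).

\end{thebibliography}

\end{document}
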